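\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\let\leq\leqslant
\let\geq\geqslant
\let\wt\widetilde
\let\epsilon\varepsilon
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gE}{\mathfrak{E}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ant}{\mathrm{ant}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Elem}{Elem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[The Grassmannian as an alternate product]{Quantum cohomology of the Grassmannian as an alternate product: an elementary proof}
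\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Sabbah which identifies the big quantum cohomology of $G(r,n+1)$ with the $r$-fold alternate product of that of $\PP^n$. The two Frobenius manifolds are compared at one point only. Their equality then follows from a matrix computation along the lines through this point.
\end{abstract}

\maketitle

\section*{Introduction}
The cohomology of the Grassmannian $G(r,n+1)$ is the $r$-th exterior power of that of $\PP^n$, and this persists for small quantum cohomology, up to a sign in the quantum parameter (see \cite{BCK05,GM} and \cite[\S6]{GGI}). Kim and Sabbah \cite[Th.~2.13]{KS} extended the statement to big quantum cohomology, by means of their alternate product of Frobenius manifolds.

They deduce it from the abelian/nonabelian correspondence of \cite{CKS}. The proof of the latter passes to equivariant Gromov-Witten theory, where divisors generate the cohomology after localization, applies an equivariant reconstruction theorem, and ends with the comparison of $J$-functions of \cite{BCK08}. Equivariant reconstruction is also the tool in recent work on general flag varieties \cite{HLYZZ,LLYZ}.

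In this article, we prove the theorem of Kim and Sabbah without equivariant cohomology or $J$-functions. The proof has two steps:
\begin{itemize}
\item
a Frobenius manifold is determined by its data at one point where the tangent algebra is semisimple;
\item
these data are the same for the alternate product and for the Grassmannian.
\end{itemize}

The first statement is known. It is due to Dubrovin \cite{Dubrovin} when multiplication by the Euler field has simple eigenvalues, but this assumption fails for $G(2,4)$ and for most Grassmannians \cite{Cotti16}. Without it, the statement is contained in Teleman's reconstruction theorem for semisimple field theories \cite[Th.~1]{Teleman}, and it has been studied through canonical coordinates, the Darboux-Egoroff system and isomonodromic deformations in \cite{CDG,Cotti21}. We use none of these. Our point is that, in \emph{flat} coordinates, two of the structure equations restrict to a closed system on each line through the base point, and that uniqueness for this system can be read off from two consecutive Taylor coefficients.

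For the second step, the only enumerative input is a dimension count and the existence of a unique line with given incidences. Here we follow Buch's approach \cite{Buch} to the results of Bertram \cite{Bertram} and Siebert-Tian \cite{ST}, and we include the proofs. Beyond classical Schubert calculus and the general properties of Gromov-Witten invariants, we quote only the unfolding theorem of Hertling and Manin \cite{HM}. It enters the very definition of the alternate product, and serves no other purpose here.

Section \ref{sec:saito} fixes the language and proves the uniqueness statement (Proposition \ref{prop:unique}). Section \ref{sec:grass} computes the data at the base point on both sides and concludes with Theorem \ref{th:main}.

\section{Saito structures at a semisimple point}\label{sec:saito}

\subsection{Saito structures and Frobenius manifolds}\label{subsec:saito}
Let $(M,o)$ be a germ of complex manifold, analytic or formal. We write all flat bundles in a horizontal trivialization. A \emph{pre-Saito structure} on $M$ then consists of a finite-dimensional vector space $E$ with a nondegenerate symmetric form $g$, a constant skew-adjoint endomorphism $\mu$ of $E$, and a $1$-form $C$ and a function $R_0$ on $M$ with values in the self-adjoint endomorphisms of $E$, such that
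\begin{equation}\label{eq:saito}
dC=0,\qquad C\wedge C=0,\qquad [R_0,C]=0,\qquad dR_0=C+[\mu,C].
\end{equation}
In the notation of \cite{KS}, $\Phi=-C$ and $R_\infty=\mu-\frac w2\id$, where $w$ is the weight.

Let $\omega\in E$ be an eigenvector of $\mu$. It is \emph{primitive} if the map $T_oM\to E$, $\xi\mapsto C_\xi(o)\omega$, is bijective, and one then speaks of a \emph{Saito structure}. In this case the closed form $C\omega$ is the differential of an isomorphism $(M,o)\to(E,0)$, the \emph{flat chart}. We always write Saito structures in this chart, so that
\begin{equation}\label{eq:flat}
C_v(x)\,\omega=v\qquad(v\in E).
\end{equation}
The associated Frobenius manifold is the germ $(E,0)$, with constant metric $g$, product $u\star_xv=C_u(x)v$, unit $\omega$ and Euler field $\gE(x)=R_0(x)\omega$. Conversely, a Frobenius manifold with unit $e$ gives a Saito structure, with
\[
C_u=u\star{},\qquad R_0=\gE\star{},\qquad\omega=e,
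\]
and with $\mu$ the skew-adjoint part of $\nabla\gE$ (see \cite[Chap.~VII]{Sabbah}).

We write $\star$ for $\star_0$. We call $(E,\star)$ the \emph{initial algebra}, and $(E,\star,g,\mu,\gE(0))$ the \emph{initial data}. They determine $\omega$, $C(0)$ and $R_0(0)=\gE(0)\star{}$.

\subsection{Universal deformations}\label{subsec:univ}
Given an analytic pre-Saito structure, let $\cA\subset\End E$ be the commutative unital algebra generated by the $C_\xi(o)$. An eigenvector $\omega$ of $\mu$ is \emph{pre-primitive} if $\xi\mapsto C_\xi(o)\omega$ is injective and $\cA\omega=E$. The theorem of Hertling and Manin \cite[Th.~2.5, Lemma 3.2 and Th.~4.5]{HM} states that the structure then extends to an analytic germ $\wt M\supset M$ on which $\omega$ is primitive, and that this extension is unique up to a unique isomorphism inducing the identity on~$M$. It is called the \emph{universal deformation}.

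\begin{lemma}\label{lem:algebra}
On the universal deformation, $C_{a\omega}(0)=a$ for every $a\in\cA$. Hence $a\mapsto a\omega$ is an isomorphism of $\cA$ with the initial algebra.
\end{lemma}

\begin{proof}
Both operators commute with $\cA$, because $C\wedge C=0$. They agree on $\omega$ by \eqref{eq:flat}, hence on $\cA\omega=E$.
\end{proof}

\subsection{Uniqueness along lines}

\begin{proposition}\label{prop:unique}
Two formal or analytic Saito structures with the same initial data coincide in the flat chart, provided that the initial algebra is semisimple.
\end{proposition}

\begin{proof}
Let $(C,R_0)$ and $(C',R_0')$ be the two structures. The primitive idempotents of $(E,\star)$ are mutually orthogonal, and we rescale them to an orthonormal basis. In this basis, $\mu$ is a skew-symmetric matrix and $R_0(0)=\diag(u_i)$. Fix $v\in E$ such that $X=v\star{}=\diag(v_i)$ has distinct eigenvalues. Such vectors form a dense open set, and for each of them the $X^j\omega$ span $E$.

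Set $Y(s)=C_v(sv)$ and $U(s)=R_0(sv)$. By \eqref{eq:saito} and \eqref{eq:flat},
\begin{equation}\label{eq:line}
[U,Y]=0,\qquad \frac{dU}{ds}=Y+[\mu,Y],\qquad Y\omega=v.
\end{equation}
The series $Y',U'$ defined by the second structure satisfy the same equations, with the same constant terms $X$ and $U_0=R_0(0)$. We will show that $Y=Y'$.

We divide matrices into blocks according to the eigenspaces of $U_0$. If $Y_1$ is the coefficient of $s$ in $Y$, the coefficient of $s$ in $[U,Y]=0$ gives $[U_0,Y_1]+[[\mu,X],X]=0$, that is,
\[
(u_i-u_j)(Y_1)_{ij}+(v_i-v_j)^2\mu_{ij}=0.
\]
Since also $\mu_{ii}=0$, \emph{the diagonal blocks of $\mu$ vanish}.

Suppose that $Y-Y'=s^kK+s^{k+1}K_1+\cdots$ with $K\neq0$. Then $k\geq1$, and \eqref{eq:line} gives
\[
K\omega=0,\qquad U-U'=\frac{s^{k+1}}{k+1}\big(K+[\mu,K]\big)+\cdots,\qquad [U,Y-Y']+[U-U',Y']=0.
\]
In the last identity, the coefficient of $s^k$ is $[U_0,K]$, so $K$ is block diagonal. The coefficient of $s^{k+1}$ gives
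\[
[U_0,K_1]+\big[X+[\mu,X],K\big]+\frac1{k+1}\big[K+[\mu,K],X\big]=0.
\]
Take the block diagonal part of this equation. The first term disappears. So do the terms containing $\mu$, because $X$ and $K$ are block diagonal. What remains is
\[
\frac k{k+1}\,[X,K]=0.
\]
Therefore $KX^j\omega=X^jK\omega=0$ for all $j$, and $K=0$, a contradiction. Thus $Y=Y'$.

Finally, write the closed form $C-C'$ as $d\Gamma$, with $\Gamma(0)=0$. We have shown that $\Gamma(sv)=0$ for a dense set of vectors $v$, so every homogeneous component of $\Gamma$ vanishes. Hence $C=C'$, and $R_0=R_0'$ by the last equation of \eqref{eq:saito}.
\end{proof}

The vanishing of the diagonal blocks of $\mu$ is a known property of semisimple points, and it also underlies the treatment of multiple eigenvalues in \cite{Teleman,CDG}.

\section{Application to the Grassmannian}\label{sec:grass}
We fix $1\leq r\leq n$ and set
\[
m=n+1-r,\qquad t^o=(r-1)i\pi,\qquad\epsilon=e^{t^o}=(-1)^{r-1}.
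\]
Let $\cP$ be the set of partitions $\lambda$ with $m\geq\lambda_1\geq\cdots\geq\lambda_r\geq0$. The dual of $\lambda\in\cP$ is $\lambda^\vee=(m-\lambda_r,\dots,m-\lambda_1)$.

Let $\Lambda=\CC[y_1,\dots,y_r]^{\gS_r}=\CC[e_1,\dots,e_r]$, where the $e_k$ are the elementary symmetric polynomials. We denote by $h_p$ the complete symmetric polynomials, with $h_p=0$ for $p<0$. For $\alpha\in\NN^r$, set $a_\alpha=\det(y_j^{\alpha_i})$, and let $\delta=(r-1,\dots,1,0)$. The Schur polynomials are $s_\lambda=a_{\lambda+\delta}/a_\delta$, and we have (see \cite[I.2 and I.3]{Macdonald})
\begin{equation}\label{eq:JT}
a_\alpha/a_\delta=\det(h_{\alpha_i-r+j})_{1\leq i,j\leq r},\qquad \sum_{k=0}^r(-1)^ke_kh_{p-k}=0\quad(p\geq1).
\end{equation}

\subsection{The alternate product and its initial data}
We recall the construction of \cite[\S2]{KS} for $\PP^n$, checking along the way that it is well defined.

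Let $E^o=H^*(\PP^n)$, with the basis $1,y,\dots,y^n$ of powers of the hyperplane class, and let $H(t)$ be the matrix of multiplication by $y$ in $\CC[y]/(y^{n+1}-e^t)$. The small quantum cohomology of $\PP^n$ is the pre-Saito structure on the $t$-line given by
\[
C=H(t)\,dt,\quad R_0=(n+1)H(t),\quad \mu(y^k)=(\tfrac n2-k)y^k,\quad g(y^k,y^l)=\delta_{k+l,n}.
\]

\subsubsection*{The tensor power}
The $r$-fold external tensor power of this structure lives on $\CC^r$. Its vector space is $\otimes^rE^o$, its metric is $\otimes^rg$, and each of $C$, $R_0$, $\mu$ is the sum of the contributions of the factors. We take its germ at $(t^o,\dots,t^o)$, and we identify $\otimes^rE^o$, through the monomials $y^\alpha$ with $0\leq\alpha_i\leq n$, with the reduced algebra
\[
B=\CC[y_1,\dots,y_r]/J,\qquad J=(y_1^{n+1}-\epsilon,\dots,y_r^{n+1}-\epsilon).
\]
At the base point, $C_{\partial_{t_i}}$ is multiplication by $y_i$. Hence $1$ is pre-primitive, and we get a universal deformation on $(B,0)$. By Lemma \ref{lem:algebra}, $C_b(0)$ is multiplication by $b$ for all $b\in B$.

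\subsubsection*{The anti-invariant part}
By uniqueness, the action of $\gS_r$ on the tensor power extends to the universal deformation; in the flat chart, it is the linear action on $B$. Restrict this deformation to the subspace $\Elem\subset B^{\gS_r}$ spanned by $e_1,\dots,e_r$. There, $C$, $R_0$ and $\mu$ commute with $\gS_r$, so they induce a pre-Saito structure with vector space $B^\ant=\wedge^rE^o$, the anti-invariant part of $B$. Set
\[
\wt\omega=\rho_ra_\delta\in B^\ant,\qquad \rho_r^2=(-1)^{\binom r2}/r!.
\]
The vectors $s_\lambda\wt\omega=\rho_ra_{\lambda+\delta}$, for $\lambda\in\cP$, form a basis of $B^\ant$ consisting of eigenvectors of $\mu$. At the base point, the operators $C_\xi$ are the multiplications by elements of $\Elem$, and they generate the image of $\Lambda$ in $\End B^\ant$. As $\Lambda\wt\omega=B^\ant$ and the $e_k\wt\omega=s_{(1^k)}\wt\omega$ are linearly independent, $\wt\omega$ is pre-primitive.

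\begin{definition}[{\cite[Cor.~2.10]{KS}}]\label{def:alt}
The germ at $t^o$ of the \emph{$r$-fold alternate product} of the quantum cohomology of $\PP^n$ is the Frobenius manifold $(B^\ant,0)$ given by the universal deformation of this last pre-Saito structure, with primitive vector $\wt\omega$.
\end{definition}

In \cite{KS}, the section $\wt\omega$ is written $\rho_r\prod_{i>j}(y_i-y_j)$. The possible difference of sign is absorbed by the choice of $\rho_r$.

\begin{lemma}\label{lem:alt}
The initial algebra of the alternate product is semisimple. For $f,f'\in\Lambda$ and $\lambda,\nu\in\cP$, its initial data satisfy
\begin{align*}
(f\wt\omega)\star(f'\wt\omega)&=ff'\wt\omega,&\gE(0)&=(n+1)e_1\wt\omega,\\
g(s_\lambda\wt\omega,s_\nu\wt\omega)&=\delta_{\nu,\lambda^\vee},&\mu(s_\lambda\wt\omega)&=(\tfrac{rm}2-|\lambda|)\,s_\lambda\wt\omega.
\end{align*}
\end{lemma}

\begin{proof}
The product is given by Lemma \ref{lem:algebra}. It has no nonzero nilpotent element: if $f^k\wt\omega=0$ with $k\geq1$, then $(f\wt\omega)^k=0$ in the reduced algebra $B$, so $f\wt\omega=0$.

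At the base point, $R_0$ is multiplication by $(n+1)e_1$, which gives $\gE(0)$. The eigenvalue of $\mu$ on $a_{\lambda+\delta}$ is $\frac{rn}2-|\lambda|-\binom r2=\frac{rm}2-|\lambda|$.

For strictly decreasing $\alpha,\beta\in\{0,\dots,n\}^r$, we have $g(a_\alpha,a_\beta)=r!\det(\delta_{\alpha_i+\beta_j,n})$. This equals $r!(-1)^{\binom r2}$ if $\alpha_i+\beta_{r+1-i}=n$ for all $i$, and vanishes otherwise. For $\alpha=\lambda+\delta$ and $\beta=\nu+\delta$, the condition means that $\nu=\lambda^\vee$.
\end{proof}

\subsection{The initial data of the Grassmannian}\label{subsec:grass}
Let $G=G(r,n+1)$, of dimension $rm$, and let $S$ and $Q$ be its tautological subbundle and quotient bundle. The classes $\sigma_\lambda$ of the Schubert varieties
\[
\Omega_\lambda(F_\bullet)=\{V\mid\dim(V\cap F_{m+i-\lambda_i})\geq i\text{ for }1\leq i\leq r\},\qquad\lambda\in\cP,
\]
form a basis of $H^*(G)$. We have $\sigma_{(1^k)}=c_k(S^\vee)$ and $\sigma_p=c_p(Q)$, with $\sigma_p=0$ unless $0\leq p\leq m$.

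The quantum cohomology of $G$ is the formal Frobenius manifold $(H^*(G),0)$ with the Poincar\'e pairing and the potential $\sum_{k\geq3}\sum_{d\geq0}\frac1{k!}\langle x,\dots,x\rangle_{0,k,d}$ (see \cite{FP,Manin}). The Novikov variable has been set to $1$, which is allowed because, by the dimension axiom, finitely many $d$ contribute for each $k$. The product $\star$ at the origin is the small quantum product $\sigma_\kappa\star\sigma_\lambda=\sum_{\nu,d}\langle\sigma_\kappa,\sigma_\lambda,\sigma_\nu\rangle_d\,\sigma_{\nu^\vee}$, and the remaining initial data are
\begin{equation}\label{eq:dataG}
\gE(0)=(n+1)\sigma_1,\qquad g(\sigma_\lambda,\sigma_\nu)=\delta_{\nu,\lambda^\vee},\qquad\mu(\sigma_\lambda)=(\tfrac{rm}2-|\lambda|)\,\sigma_\lambda.
\end{equation}

The terms with $d=0$ give the cup product. For $d\geq1$, the invariant $\langle\sigma_\kappa,\sigma_\lambda,\sigma_\nu\rangle_d$ vanishes unless $|\kappa|+|\lambda|+|\nu|=rm+d(n+1)$. In that case it counts the maps $\PP^1\to G$ of degree $d$ which send $0,1,\infty$ into the three Schubert varieties, taken with respect to general flags \cite[\S7]{FP}. In particular, $\star$ is the cup product in total complex degree at most $n$.

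The arguments in the next two lemmas are those of \cite{Buch}, cut down to what we need.

\begin{lemma}\label{lem:curves}\mbox{}
\begin{enumerate}
\item\label{curves1}
If $\lambda_r=0$, then $\sigma_p\star\sigma_\lambda=\sigma_p\cup\sigma_\lambda$ for all $p$.
\item\label{curves2}
We have $\sigma_{(1^r)}\star\sigma_m=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{curves1} Suppose that a map $\phi$ of degree $d\geq1$ contributes to $\langle\sigma_p,\sigma_\lambda,\sigma_\nu\rangle_d$. Then $d(n+1)\leq p+|\lambda|\leq rm$, so $d<m$. The bundle $\phi^*S^\vee$ is globally generated, of rank $r$ and degree $d$, so $h^0(\phi^*S^\vee)=r+d$. A linear form in the kernel of $(\CC^{n+1})^\vee\to H^0(\phi^*S^\vee)$ vanishes on every $r$-plane $\phi(z)$. These planes therefore lie in a common subspace $W$ of dimension $r+d$.

If $V\in\Omega_\kappa(F_\bullet)$ and $V\subset W$, then $W$ belongs to the Schubert variety of $G(r+d,n+1)$ defined by $F_\bullet$ and the partition with parts $\max(\kappa_i-d,0)$. The partitions $(p)$, $\lambda$, $\nu$ have at most $1+(r-1)+r=2r$ nonzero parts altogether. So $W$ lies on three Schubert varieties in general position, of total codimension at least
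\[
rm+d(n+1)-2rd=(r+d)(m-d)+d^2>\dim G(r+d,n+1).
\]
This contradicts Kleiman's transversality theorem.

\eqref{curves2} The cup product $c_r(S^\vee)\cup c_m(Q)$ vanishes, so for degree reasons $\sigma_{(1^r)}\star\sigma_m$ is the scalar $\langle\sigma_{(1^r)},\sigma_m,[\mathrm{pt}]\rangle_1$. It counts the lines of $G$ through a general point $V_0$ which meet $\{V\subset F\}$ and $\{V\supset L\}$, for a general hyperplane $F$ and a general one-dimensional subspace $L$. A line of $G$ has the form $\{V\mid Z\subset V\subset W\}$, with $\dim Z=r-1$ and $\dim W=r+1$. The conditions force $Z=V_0\cap F$ and $W=V_0+L$. This line does satisfy them, at the three distinct points $V_0$, $W\cap F$ and $Z+L$, and only there.
\end{proof}

Let $\psi:\Lambda\to(H^*(G),\star)$ be the morphism of algebras defined by $\psi(e_k)=\sigma_{(1^k)}$.

\begin{lemma}\label{lem:psi}
We have $\psi(s_\lambda)=\sigma_\lambda$ for $\lambda\in\cP$, and $\psi(h_{p+n+1})=\epsilon\,\psi(h_p)$ for $p\geq1-r$.
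\end{lemma}

\begin{proof}
For $p\leq n$, the class $\psi(h_p)$ is computed with the cup product, so it equals $\sigma_p$, since $c(S)c(Q)=1$. By \eqref{eq:JT}, $\psi(s_\lambda)$ is thus the determinant $\det(\sigma_{\lambda_i-i+j})$ for the product $\star$, all indices being at most $m+r-1=n$. By Pieri's rule, a cup product of $k$ classes $\sigma_p$ involves only partitions with at most $k$ nonzero parts. By Lemma \ref{lem:curves}\eqref{curves1} and induction, a quantum product of at most $r$ such classes is therefore their cup product. The classical Giambelli formula now gives $\psi(s_\lambda)=\sigma_\lambda$.

For $1-r\leq p<0$, both sides of the second formula vanish. The recurrence in \eqref{eq:JT}, in degree $n+1$, then gives $\psi(h_{n+1})=(-1)^{r-1}\sigma_{(1^r)}\star\sigma_m=\epsilon$, which is the case $p=0$. For $p\geq1$, both sides satisfy the same recurrence of order $r$, so they remain equal.
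\end{proof}

\subsection{The comparison theorem}

\begin{theorem}[Kim-Sabbah]\label{th:main}
Let $1\leq r\leq n$. Consider the germ at $t^o=(r-1)i\pi$ of the $r$-fold alternate product of the quantum cohomology of $\PP^n$, with the section $\wt\omega$ normalized by $\rho_r^2=(-1)^{\binom r2}/r!$. The linear map
\[
\theta:B^\ant\longrightarrow H^*(G),\qquad s_\lambda\wt\omega\longmapsto\sigma_\lambda\quad(\lambda\in\cP),
\]
is, in the flat charts, an isomorphism from this Frobenius manifold onto the quantum cohomology of $G(r,n+1)$. In particular, the Gromov-Witten potential of $G(r,n+1)$ converges near the origin.
\end{theorem}

\begin{proof}
Define a linear map $\ell:\CC[y_1,\dots,y_r]\to H^*(G)$ by
\[
\ell(y^\alpha)=\psi(a_\alpha/a_\delta)=\det\big(\psi(h_{\alpha_i-r+j})\big).
\]
By Lemma \ref{lem:psi}, adding $n+1$ to $\alpha_i$ multiplies the $i$-th row by $\epsilon$. Hence $\ell$ vanishes on $J$ and is defined on $B$. As $a_\alpha$ is the signed sum of the permutations of $y^\alpha$, we have $\ell(fa_\delta)=r!\,\psi(f)$ for $f\in\Lambda$. It follows that $f\wt\omega\mapsto\psi(f)$ is a well-defined linear map on $B^\ant$. By Lemma \ref{lem:psi}, this map is $\theta$.

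Since $\psi$ is multiplicative, Lemma \ref{lem:alt} shows that $\theta$ is an isomorphism of the initial algebras, and that these are semisimple. Comparing Lemma \ref{lem:alt} with \eqref{eq:dataG}, we see that $\theta$ also preserves $g$, $\mu$ and $\gE(0)$. By Proposition \ref{prop:unique}, it identifies the two Saito structures as formal power series. One of them is analytic, so both are.
\end{proof}

\begin{remark}
The same proof identifies the germ of the alternate product at $t^o+\tau$ with the germ of the quantum cohomology of $G$ at $\tau\sigma_1$, for any $\tau\in\CC$. By the divisor axiom, the invariants of degree $d$ are then weighted by $e^{d\tau}$. The product in Lemma \ref{lem:curves}\eqref{curves2} becomes $e^\tau$, and one takes $\epsilon=e^{t^o+\tau}$ throughout.
\end{remark}

\end{document}
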